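\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\begin{center}
{\bfseries\Large Indefinite matrix products beyond the complex case\\[0.7ex]
and hyperbolic integrals over $O(p,q)$ and $Sp(p,q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
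\noindent
Forrester, Ipsen and Liu showed that, for a complex Gaussian matrix $G$ with no more rows than columns and an indefinite Hermitian matrix $A$, the eigenvalue density of $G^\dagger AG$ splits into a positive part, a negative part and an explicit pair interaction. We prove an exact splitting for real, complex and quaternion matrices and for every bi-invariant $G$. It involves one extra weight, a determinant raised to the power $1-\beta/2$. With this weight inserted, the hyperbolic Harish-Chandra--Itzykson--Zuber integral over $O(p,q)$ or $Sp(p,q)$ factorises into two compact integrals. For Gaussian $G$ we also find the unweighted density for every $\beta>0$ and every shape of $G$. It is elementary for even $\beta$. In the range of shapes of the original theorem, we bound its deviation from the factorised form on both sides, with the optimal exponent.
\end{abstract}

\section{Introduction}

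\subsection{Statement of the problem and main results}

Let $G$ be an $n\times N$ random matrix over $\F=\mathbb R,\mathbb C$ or $\mathbb H$, and put $\beta=\dim_{\mathbb R}\F$ and $\theta=\beta/2$. Let $A$ be a fixed Hermitian matrix with non-zero eigenvalues $a_1,\dots,a_n$, of which $p$ are positive and $q$ are negative. Our subject is the law of the non-zero eigenvalues of
\begin{equation}\label{GAG}
G^\dagger AG .
\end{equation}
Forrester, Ipsen and Liu \cite[Theorem 1]{FIL} determined this law when $G$ is a complex Gaussian matrix with $n\le N$. Their density contains one determinant for the positive eigenvalues and another for the negative ones. We ask what becomes of this splitting without the three restrictions: complex, Gaussian, $n\le N$.

For a list $u$ of non-zero reals, $u^+$ and $u^-$ denote the moduli of its positive and of its negative entries, in increasing order. We write
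\[
\Delta(u)=\prod_{i<j}|u_i-u_j|,\qquad \tr u=\sum_iu_i,\qquad C(u)=C(u^+,u^-)=\prod_{i,j}(u_i^++u_j^-).
\]
Take $A=\diag(A_+,-A_-)$ with $A_\pm=\diag(a^\pm)$, and let $\eta=\diag(1_p,-1_q)$. Split a positive definite $n\times n$ matrix $S$ into the corresponding blocks and set
\[
S_+=S_{11}-S_{12}S_{22}^{-1}S_{21},\qquad S_-=S_{22}.
\]
Let $x$ be the spectrum of $S^{1/2}AS^{1/2}$, and let $\tilde x^\pm$ be the spectra of the two \emph{definite} products $S_\pm^{1/2}A_\pm S_\pm^{1/2}$. There is a matrix $h$ with $h^\dagger\eta h=\eta$ such that
\begin{equation}\label{hdef}
|A|^{1/2}S|A|^{1/2}=h\diag(x^+,x^-)h^\dagger,\qquad\text{and we put}\quad Y=\det(h_{11}h_{11}^\dagger).
\end{equation}
The number $Y$ does not depend on the choice of $h$.

\begin{thm}\label{T1}
Let $\beta\in\{1,2,4\}$, and let $S$ be any random positive definite matrix over $\F$ whose law is invariant under unitary conjugation. Then, for every measurable $F\ge0$,
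\begin{equation}\label{main}
\E\big[Y^{1-\theta}F(x^+,x^-)\big]
=\E\bigg[F(\tilde x^+,\tilde x^-)\prod_{i=1}^p\prod_{j=1}^q
\Big(\frac{1+\tilde x_i^+/\tilde x_j^-}{1+a_i^+/a_j^-}\Big)^{\theta}\bigg].
\end{equation}
Moreover $1\le Y\le(s_{\max}/s_{\min})^{\min(p,q)}$, where $s_{\max}$ and $s_{\min}$ are the extreme eigenvalues of $S$.
\end{thm}

For $\beta=2$ the weight on the left disappears. The right-hand side is an upper bound for $\E F(x^+,x^-)$ when $\beta=1$, and a lower bound when $\beta=4$. The last assertion limits the loss in either case.

The theorem applies to \eqref{GAG} for every $G$ of full rank that is invariant under left and right unitary multiplication, even if its singular values are deterministic. For $n\le N$ take $S=GG^\dagger$. For $n>N$ write $G=US^{1/2}$ with $S=G^\dagger G$. Then $U$ is a Haar distributed isometry independent of $S$, and the theorem applies conditionally on $U^\dagger AU$.

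For Gaussian $G$ we can remove the weight, treat all shapes directly, and let $\beta$ be any positive number (the model is recalled in Section~\ref{sec:model}). The entries are normalised so that $|G_{ij}|^2$ has the gamma law $\Gamma[\theta]$ with shape $\theta$ and rate one. Let $J_l(u,y)$ be the multivariate Bessel function in $l$ variables. It is the Jack series ${}_0\mathcal F_0^{(1/\theta)}(u;y)$, and for $\beta=1,2,4$ it is the compact Harish-Chandra--Itzykson--Zuber (HCIZ) integral. For $y\in\mathbb R^r$ and $c\in\mathbb R^l$ with $r\le l$, put
\[
\cJ(y;c)=\frac{\kappa_l}{\kappa_{l-r}}J_l\big((y,0,\dots,0),-c\big),\qquad \kappa_l=\prod_{j=1}^l\frac{\Gamma(\theta)}{\Gamma(j\theta)}.
\]

\begin{thm}\label{T2}
Let $\beta>0$, let $n$ and $N$ be arbitrary, and put $m=\min(n,N)$. Let $G$ be Gaussian, let the $a_j$ be distinct, and put $b_j=1/a_j$. The non-zero eigenvalues $x_1>\dots>x_m$ of \eqref{GAG} have a density $P$. At a point with $r$ positive and $s$ negative coordinates, $P$ vanishes unless $r\le p$ and $s\le q$, and in that case
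\begin{gather}
P(x)=\prod_{k=1}^m\frac{|x_k|^{\theta(|N-n|+1)-1}}{\Gamma(\theta(N-k+1))}\prod_{j=1}^n|b_j|^{\theta N}\;\Delta(x)^\beta\,\cH(x;b),\label{dens}\\
\cH(x;b)=\frac{\cJ(x^+;b^+)\,\cJ(x^-;b^-)}{\big[C(x)C(b)\prod_i(x_i^+)^{q-s}\prod_j(x_j^-)^{p-r}\big]^\theta}\;R(x;b).\label{fact}
\end{gather}
Here $\cH$ is the explicit integral \eqref{H} and $R$ is the average \eqref{R}. Furthermore:
\begin{itemize}
\item[(a)] Let $n\le N$, so that $r=p$ and $s=q$. Then $R=1$ if and only if $\beta=2$ or $pq=0$. For $pq>0$, the factor $R$ lies between
\begin{equation}\label{bounds}
1\quad\text{and}\quad\Big(1+\frac{\theta n}{\tau}\Big)^{(\theta-1)\min(p,q)},\qquad
\tau=(x_1^++x_1^-)(b_1^++b_1^-).
\end{equation}
\item[(b)] Let $\beta$ be even. Then $\cJ(x;b)=\sum_\iota\Psi_\iota(x,b)\exp(-\sum_kx_kb_{\iota(k)})$, where $\iota$ runs over maps $\{1,\dots,m\}\to\{1,\dots,n\}$ and the $\Psi_\iota$ are rational. The function $\cH(x;b)$ equals $(-1)^{\theta(s(n-m+1)+qm)}$ times the sum of those terms in which $x_kb_{\iota(k)}>0$ for all $k$.
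\end{itemize}
\end{thm}

The theorem of \cite{FIL} is the case $\beta=2$, $n\le N$. Repeated eigenvalues of $A$ are covered by formula \eqref{chain} below.

The paper is arranged as follows. Section~\ref{sec:group} evaluates a weighted integral over the pseudo-unitary group and deduces Theorem~\ref{T1}. Section~\ref{sec:gauss} introduces $\cH$ and $R$, derives \eqref{fact} and \eqref{bounds}, and applies them to the hyperbolic HCIZ integral. The appendix proves \eqref{dens} and part (b).

\subsection{First motivation: products with an indefinite factor}

The complex case is well understood. Kieburg \cite{Ki} developed a spherical transform for products of Hermitian matrices with complex bi-invariant matrices. He obtained eigenvalue densities for P\'olya ensembles of any shape, which settles the case $n>N$ left open in \cite{FIL}. See also \cite{KC} for differences of complex Wishart matrices. These results rest on determinantal formulae special to $\beta=2$, and we claim no new complex densities.

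For other $\beta$, the density is known when $A$ is definite. It is due to James \cite{Ja} for real matrices, and is given in \cite{Fo13,DEKV} for general $\beta$. For indefinite $A$, Movassagh and Edelman \cite{ME} treated $n=2$ for all $\beta$. The case of scalar $A_\pm$ leads to Shimura's confluent hypergeometric functions \cite{Sh}. Up to normalisation, the laws in Theorem~\ref{T2} are among the extremal measures of Assiotis and Najnudel \cite{AN}, who identify them by a transform and not by a density.

\subsection{Second motivation: integrals over $O(p,q)$ and $Sp(p,q)$}

One proof in \cite{FIL} uses the HCIZ integral over the complex group $U(p,q)$, evaluated by Fyodorov and Strahov \cite{Fy,FS}. The outlook of \cite{FIL} asks for a pseudo-unitary version of the related integral of \cite{KKS}. Wei and Fyodorov \cite{WF} met the integral over $O(p,q)$ in the theory of disordered systems. They worked with $O(2,1)$ and $O(2,2)$, and described the general problem as largely open. Proposition~\ref{descent} and Corollary~\ref{hciz} address both questions.

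The closest results for $\beta=4$ concern spherical functions on causal symmetric spaces with even multiplicities. \'Olafsson and Pasquale \cite{OP} express these by shift operators and sums over a subgroup of the Weyl group; see \cite{BO} for a flat version. The square case of Theorem~\ref{T2}(b) is a formula of this kind. The finite formula for the compact quaternion integral is in \cite{BH}.

\section{Pseudo-unitary integrals and invariant products}\label{sec:group}

In this section $\beta\in\{1,2,4\}$. The symbol $\Tr$ denotes the real part of the trace, and the determinant of a Hermitian matrix is the product of its eigenvalues.

\subsection{A weighted integral that factorises}

Let $H=\{h\in GL_n(\F):h^\dagger\eta h=\eta\}$. Let $K=U(p)\times U(q)$ be its maximal compact subgroup, with Haar probability measure $dk$. Every $h\in H$ can be written uniquely as
\[
h=\begin{pmatrix}(1+WW^\dagger)^{1/2}&W\\W^\dagger&(1+W^\dagger W)^{1/2}\end{pmatrix}
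\begin{pmatrix}k_1&0\\0&k_2\end{pmatrix},\qquad W\in\F^{p\times q}.
\]
Thus $Y(h)=\det(h_{11}h_{11}^\dagger)=\det(h_{22}h_{22}^\dagger)=\det(1+W^\dagger W)\ge1$. The group is unimodular, and
\[
dh=\pi^{-\theta pq}\,Y^{\theta-1}dW\,dk
\]
is a Haar measure. Indeed, the last $q$ columns $M$ of $h$ carry the invariant measure $\delta(M^\dagger\eta M+1)\,dM$, and integrating out the lower block of $M$ gives this density.

\begin{prop}\label{descent}
Let $b$ and $x$ each have $p$ positive and $q$ negative entries. Put $\alpha=\diag(\alpha_+,\alpha_-)=\diag(b^+,b^-)^{1/2}$ and $\xi=\diag(\xi_+,\xi_-)=\diag(x^+,x^-)^{1/2}$. For every measurable $f\ge0$ on $GL_n(\F)$ that is invariant under left and right unitary multiplication,
\begin{equation}\label{desc}
\int_Hf(\alpha h\xi)\,Y(h)^{1-\theta}dh
=\frac{\pi^{-\theta pq}}{[C(b)C(x)]^\theta}\int_K\int_{\F^{p\times q}}
f\begin{pmatrix}\alpha_+k_1\xi_+&V\\0&\alpha_-k_2\xi_-\end{pmatrix}dV\,dk .
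\end{equation}
\end{prop}

The right-hand side involves Harish-Chandra's constant term of $f$ along a parabolic subgroup. The proof is a deformation argument in the manner of Moser \cite{Mo}, with an explicit vector field.

\begin{proof}
Both sides are Radon measures in the singular values, so we may take $f$ smooth and compactly supported. Put $\alpha_t=e^{t\eta/2}\alpha$, $\xi_t=e^{-t\eta/2}\xi$ and
\[
I(t)=\int_Hf(\alpha_th\xi_t)Y^{1-\theta}dh,\qquad
C_t=\prod_{i,j}(e^tb_i^++e^{-t}b_j^-)(e^{-t}x_i^++e^tx_j^-).
\]
We show that $C_t^\theta I(t)$ is constant and then let $t\to\infty$.

\emph{i) The vector field.} The relations $h^\dagger\eta h=\eta=h\eta h^\dagger$ allow us to define
\[
Z=h_{12}h_{22}^{-1}=(h_{21}h_{11}^{-1})^\dagger,\qquad Z'=h_{11}^{-1}h_{12}=(h_{22}^{-1}h_{21})^\dagger.
\]
For $E\in\F^{p\times q}$ write
\[
\Omega(E)=\begin{pmatrix}0&E\\-E^\dagger&0\end{pmatrix},\qquad
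\Sigma(E)=\begin{pmatrix}0&E\\E^\dagger&0\end{pmatrix}.
\]
Note that $\Sigma(E)$ lies in the Lie algebra of $H$. Since $Zh_{21}=h_{12}Z'^\dagger$ and $Z^\dagger h_{12}=h_{21}Z'$, block multiplication gives
\begin{equation}\label{key}
\eta h-h\eta=\Omega(Z)h+h\Omega(Z').
\end{equation}
Put $\Theta_{ij}=\partial_t\log(e^tb_i^++e^{-t}b_j^-)$ and $\Theta'_{ij}=\partial_t\log(e^{-t}x_i^++e^tx_j^-)$, and let $\circ$ be the entrywise product. The matrix $\Omega(Z)-\Sigma(\Theta\circ Z)$ has entries $(1-\Theta_{ij})Z_{ij}$ above the diagonal and $-(1+\Theta_{ij})\bar Z_{ij}$ below it. Also $(1+\Theta_{ij})/(1-\Theta_{ij})=e^{2t}b_i^+/b_j^-$. Hence
\[
\omega=\alpha_t\big(\Omega(Z)-\Sigma(\Theta\circ Z)\big)\alpha_t^{-1}
\]
is anti-Hermitian. In the same way, so is $\omega'=\xi_t^{-1}\big(\Omega(Z')-\Sigma(\Theta'\circ Z')\big)\xi_t$. By \eqref{key}, the matrix $g=\alpha_th\xi_t$ satisfies
\[
2\,\partial_tg=\omega g+g\omega'+\alpha_t(v+v')\xi_t,\qquad
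v=\Sigma(\Theta\circ Z)h,\quad v'=h\Sigma(\Theta'\circ Z').
\]
The first two terms do not change $f$. So $\partial_tf(\alpha_th\xi_t)$ is the derivative of $h\mapsto f(\alpha_th\xi_t)$ along the vector field $\frac12(v+v')$ on $H$.

\emph{ii) Its divergence.} Along $\delta h=\Sigma(E)h$ we have
\[
\delta Z=E-ZE^\dagger Z,\qquad \delta\log Y=2\Tr E^\dagger Z .
\]
Let $u$ run over the $\beta$ standard units of $\F$, let $E_{ij}$ be the matrix units, and let $L_{iju}$ be the field $\Sigma(uE_{ij})h$. Each $L_{iju}$ preserves $dh$, and $v=\sum_{i,j,u}\Theta_{ij}\re(\bar uZ_{ij})L_{iju}$. From $\re w^2=2(\re w)^2-|w|^2$ we get $\sum_u\re(\bar uz)^2=(2-\beta)|z|^2$, where the real part is taken after squaring. The divergence of $v$ with respect to $dh$ is therefore
\[
\sum_{i,j,u}\Theta_{ij}\Big(1-\re\big[(\bar uZ_{ij})^2\big]\Big)=\sum_{i,j}\Theta_{ij}\big(\beta-(2-\beta)|Z_{ij}|^2\big).
\]
The weight $Y^{1-\theta}$ adds $(1-\theta)\,v(\log Y)=(2-\beta)\sum_{i,j}\Theta_{ij}|Z_{ij}|^2$, which cancels the dependence on $h$. So $v$ has constant divergence $\beta\sum\Theta_{ij}$ with respect to $Y^{1-\theta}dh$. The map $h\mapsto h^\dagger$ preserves this measure and exchanges $Z$ with $Z'$, so $v'$ has divergence $\beta\sum\Theta'_{ij}$. The integrand has compact support in $h$, and integration by parts gives
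\[
I'(t)=-\theta\sum_{i,j}(\Theta_{ij}+\Theta'_{ij})\,I(t)=-\theta\,(\log C_t)'\,I(t).
\]

\emph{iii) The limit.} Recall that $Y^{1-\theta}dh=\pi^{-\theta pq}dW\,dk$. Replace $W$ by the upper right block $V=e^t\alpha_+Wk_2\xi_-$ of $g$, which stays bounded on the support of $f$. Then $dV/dW=\prod_{i,j}(e^{2t}b_i^+x_j^-)^\theta\sim C_t^\theta$. As $t\to\infty$ with $V$ fixed, $W\to0$ and $g$ tends to the block triangular matrix in \eqref{desc}. Dominated convergence completes the proof.
\end{proof}

Write $B=\diag(b^+,-b^-)$ and $X=\diag(x^+,-x^-)$. The choice $f(g)=e^{-\Tr gg^\dagger}$ gives
\begin{equation}\label{weighted}
\int_He^{-\Tr BhXh^{-1}}\det(h_{11}h_{11}^\dagger)^{1-\beta/2}\,dh
=\frac{J_p(x^+,-b^+)\,J_q(x^-,-b^-)}{[C(x)C(b)]^{\beta/2}} .
\end{equation}
For $\beta=2$ this is the formula of \cite{Fy,FS}. For $O(p,q)$ the weight is $|\det h_{11}|$.

\begin{remark}
Truncated unitary matrices lead to $f(g)=\det(1-gg^\dagger)_+^\nu$ with $\nu>-1$, which is zero unless $gg^\dagger<1$. Call the diagonal blocks in \eqref{desc} $g_1$ and $g_2$. Take a Schur complement and substitute $V=(1-g_1g_1^\dagger)^{1/2}V'(1-g_2^\dagger g_2)^{1/2}$. This gives
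\[
\int f\,dV=\det(1-g_1g_1^\dagger)_+^{\nu+\theta q}\det(1-g_2g_2^\dagger)_+^{\nu+\theta p}\int\det(1-V'V'^\dagger)_+^\nu\,dV'.
\]
So \eqref{desc} is again a product of two compact integrals. For $\beta=2$ these are of the type evaluated in \cite[Theorem 2.3]{KKS}, and we obtain the pseudo-unitary formula asked for in \cite{FIL}.
\end{remark}

\subsection{Proof of Theorem~\ref{T1}}

Put $Q=|A|^{1/2}S|A|^{1/2}$. If $S^{1/2}AS^{1/2}=uXu^\dagger$ with $u$ unitary, then $h=|A|^{1/2}S^{1/2}u|X|^{-1/2}$ lies in $H$ and satisfies \eqref{hdef}. We have $Q\eta=hXh^{-1}$, so $h_{11}h_{11}^\dagger$ is the upper left block of the spectral projection of $Q\eta$ onto its positive eigenvalues. Hence $Y$ is a well-defined continuous function of $S$.

Suppose first that $S$ has a density $\varphi$. Below, $c$ denotes constants that do not depend on $\varphi$ or $F$. Lebesgue measure is invariant under $Q\mapsto hQh^\dagger$, and at $h=1$ the off-diagonal variations are $\delta Q_{ij}=\pm(x_i-x_j)\delta h_{ij}$. Therefore
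\begin{equation}\label{jac}
dS=c\,dQ=c\,\Delta(x)^\beta\,dx\,dh .
\end{equation}
Apply Proposition~\ref{descent} with $b_j=1/a_j$ and $f(g)=\varphi(gg^\dagger)$. Since $\Delta(x)=\Delta(x^+)\Delta(x^-)C(x)$, we find
\[
\E[Y^{1-\theta}F]=c\int F(x^+,x^-)\,C(x)^\theta\,\Delta(x^+)^\beta\Delta(x^-)^\beta\,\varphi(gg^\dagger)\,dV\,dk\,dx,
\]
where $g$ is the block triangular matrix in \eqref{desc}.

Now use $S=gg^\dagger$ as the integration variable. Its blocks are $S_+=g_1g_1^\dagger$, $S_-=g_2g_2^\dagger$ and $S_{12}=Vg_2^\dagger$. For this matrix, the integration variables $x^\pm$ are exactly $\tilde x^\pm$, and
\[
dS=dS_+\,dS_-\,dS_{12}=c\,\Delta(x^+)^\beta\Delta(x^-)^\beta\prod_j(x_j^-)^{\theta p}\,dV\,dk\,dx .
\]
This proves \eqref{main} up to a constant factor.

For continuous $F$, both integrands in \eqref{main} are continuous in $S$. By approximation, the identity extends with the same factor to $S=UDU^\dagger$, where $U$ is Haar distributed and $D$ is fixed. For $D=1$ we have $Y=1$ and $x^\pm=\tilde x^\pm=a^\pm$, so the factor is one. An equality of measures extends to all measurable $F\ge0$, and averaging over $D$ gives the general case.

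Finally, \eqref{hdef} gives $h_{11}\diag(x^+)h_{11}^\dagger\le A_+^{1/2}S_{11}A_+^{1/2}$. Hence $Y\prod_ix_i^+\le s_{\max}^p\prod_ia_i^+$. The min-max principle gives $x_i^+\ge s_{\min}a_i^+$, so $Y\le(s_{\max}/s_{\min})^p$. The lower right block gives the same bound with exponent $q$. \qed

\section{Gaussian products for general $\beta$}\label{sec:gauss}

\subsection{The model and a rank-one identity}\label{sec:model}

Write \eqref{GAG} as a sum of $n$ matrices of rank one. Its spectrum is then the last term of the following recursion. Start from $u=0\in\mathbb R^N$. At step $k=1,\dots,n$, replace $u$ by the zeros of
\begin{equation}\label{secular}
\prod_{i=1}^N(z-u_i)\Big(1-a_k\sum_{i=1}^N\frac{\gamma_i}{z-u_i}\Big),
\end{equation}
where the $\gamma_i$ are fresh independent $\Gamma[\theta]$ variables. As in \cite{Fo13}, this defines the model for every $\beta>0$. At each step the non-zero zeros have a conditional density \cite[Cor.~3]{FR}, so the density $P$ exists.

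For an increasing list $u$ of length $l$, let
\begin{align*}
\In(u)&=\{v:u_1<v_1<u_2<\dots<v_{l-1}<u_l\},\\
\Out(u)&=\{v:u_1<v_1<u_2<\dots<u_l<v_l\}.
\end{align*}
For any two lists put
\[
\lambda(u,v)=\Gamma(\theta)^{-\#v}\,\Delta(v)\,\Delta(u)^{1-2\theta}\prod_{i,j}|u_i-v_j|^{\theta-1}.
\]
By \cite[Cor.~3]{FR}, a step with $a_k=1/t>0$ and distinct $u_i$ has the density $t^{\theta N}\lambda(u,v)e^{-t(\tr v-\tr u)}$ on $\Out(u)$.

We use the following standard facts \cite{OO,GK,Fo10}. The function $J_l(u,y)$ is entire. It is symmetric in $u$, in $y$, and under $u\leftrightarrow y$. For scalar $z$ it satisfies $J_l(u,0)=1$, $J_l(zu,y)=J_l(u,zy)$ and $J_l(u+z,y)=e^{z\tr y}J_l(u,y)$. It obeys the branching rule
\begin{equation}\label{branch}
\kappa_lJ_l\big(u,(y',y_l)\big)=\int_{\In(u)}\lambda(u,v)\,e^{y_l(\tr u-\tr v)}\,\kappa_{l-1}J_{l-1}(v,y')\,dv .
\end{equation}
Iterating \eqref{branch} shows that $|J_l(u,-y)|\le\exp(-\tr u\,\min_j\re y_j)$ when all $u_i\ge0$.

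The next lemma is a Bessel version of the $Q$-operator relation for Jack polynomials \cite{KMS}. We include a proof.

\begin{lemma}\label{Q}
If $t>0$ and $\re y_j\ge0$ for all $j$, then
\[
\int_{\Out(u)}\lambda(u,v)\,e^{-t(\tr v-\tr u)}J_l(v,-y)\,dv=\prod_{j=1}^l(t+y_j)^{-\theta}\,J_l(u,-y).
\]
\end{lemma}

\begin{proof}
By translation and analytic continuation, it suffices to treat $t=0$, $u_1>0$ and $0<y_1<\dots<y_l$. We compute the limit of
\[
L^{\theta l}\,\frac{\kappa_{l+1}}{\kappa_l}\,J_{l+1}\big((u,L),(-y,0)\big)
\]
as $L\to\infty$ in two ways. By \eqref{branch} it equals
\[
\int_{\Out(u),\,v_l<L}\lambda(u,v)\prod_{i=1}^l\frac{(1-v_i/L)^{\theta-1}}{(1-u_i/L)^{2\theta-1}}\,J_l(v,-y)\,dv .
\]
This tends to the left-hand side, because $J_l(v,-y)\le e^{-y_1\tr v}$. After exchanging the two arguments of $J_{l+1}$, it also equals
\[
L^{\theta l}\int_{\In((0,y))}\lambda\big((0,y),v\big)\,e^{-L(\tr y-\tr v)}J_l(v,-u)\,dv .
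\]
This integral concentrates at $v=y$, where $\lambda\sim\prod_i(y_i-v_i)^{\theta-1}/(\Gamma(\theta)y_i^\theta)$. So it tends to the right-hand side.
\end{proof}

\subsection{Patterns and the correction factor}

Fix $x_1>\dots>x_m$ with $r\le p$ positive and $s\le q$ negative entries. A \emph{pattern} is a sequence of lists $b^{(k)}=(c^{(k)},-d^{(k)})$, $k=0,\dots,m$, with $c^{(0)}=b^+$, $d^{(0)}=b^-$ and
\begin{align*}
c^{(k)}&\in\In(c^{(k-1)}),& d^{(k)}&\in\Out(d^{(k-1)})&&\text{for }k\le r,\\
c^{(k)}&\in\Out(c^{(k-1)}),& d^{(k)}&\in\In(d^{(k-1)})&&\text{for }k>r.
\end{align*}
These are non-compact Gelfand--Tsetlin patterns. Integrating over all of them, we define
\begin{equation}\label{H}
\cH(x;b)=\int\prod_{k=1}^m\lambda(b^{(k-1)},b^{(k)})\,e^{-x_k(\tr b^{(k-1)}-\tr b^{(k)})}\,db^{(k)} .
\end{equation}
The appendix proves \eqref{dens} with this function. Here we derive \eqref{fact} and part (a).

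\begin{proof}[Proof of \eqref{fact}]
Let $(c,d)\to(c',d')$ be the $k$-th step. Separating the factors that couple the two signs gives
\[
\lambda(b^{(k-1)},b^{(k)})=\lambda(c,c')\,\lambda(d,d')\Big(\frac{C(c',d')}{C(c,d)}\Big)^\theta Y_k^{\theta-1},\qquad
Y_k=\frac{C(c,d')\,C(c',d)}{C(c,d)\,C(c',d')} .
\]
The middle factors telescope to $C(b^{(m)})^\theta/C(b)^\theta$. Remove them and the $Y_k$ from the integrand of \eqref{H}. What remains is a product of a weight for the $c$'s and a weight for the $d$'s.

For the $c$'s, integrate out the last $s$ steps by Lemma~\ref{Q} with $y=0$, and then the first $r$ steps by \eqref{branch}. The total mass is $\cJ(x^+;b^+)\prod_j(x_j^-)^{-\theta(p-r)}$.

For the $d$'s, the last $s$ steps give $\cJ(x^-;d^{(r)})$ by \eqref{branch}. Then $r$ applications of Lemma~\ref{Q}, with $y=(x^-,0,\dots,0)$ and $t=x_i^+$, give the total mass $\cJ(x^-;b^-)C(x)^{-\theta}\prod_i(x_i^+)^{-\theta(q-s)}$.

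Let $\langle\cdot\rangle$ be the average with respect to the normalised product weight. We obtain \eqref{fact} with
\begin{equation}\label{R}
R(x;b)=\big\langle C(b^{(m)})^\theta\,(Y_1\cdots Y_m)^{\theta-1}\big\rangle .
\end{equation}

For $k\le r$ put $\phi_j(z)=(z+d'_j)/(z+d_j)$, which is decreasing and exceeds one for $z>0$. Then $Y_k=\prod_j\big(\prod_i\phi_j(c_i)/\prod_i\phi_j(c'_i)\big)$. The interlacing $c_i<c_i'<c_{i+1}$ and the inequality $c_1\ge b_1^+$ give
\begin{equation}\label{Yk}
\prod_j\phi_j(\max c)\le Y_k\le\prod_j\phi_j(b_1^+).
\end{equation}
The steps $k>r$ are symmetric. So the quantity averaged in \eqref{R} grows at most polynomially. Hence $\cH$ is finite and, being a Laplace transform, continuous in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Here $b^{(m)}$ is empty and $Y_k=1$ for $k>p$. If $pq=0$, then $R=1$. Otherwise $\mathsf Y=Y_1\cdots Y_p>1$ by \eqref{Yk}, so $R-1$ has the sign of $\theta-1$.

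The density is invariant under $(x,a)\mapsto(-x,-a)$, and hence so is $R$. We may therefore assume $q\le p$. The upper bounds in \eqref{Yk} telescope. With $T=\tr d^{(p)}-\tr d^{(0)}$, the inequality of arithmetic and geometric means gives
\[
\mathsf Y\le\prod_{j=1}^q\frac{b_1^++d_j^{(p)}}{b_1^++b_j^-}\le\Big(1+\frac{T}{q(b_1^++b_1^-)}\Big)^q .
\]
Recompute the mass of the $d$'s with $x_i^++z$ in place of $x_i^+$. This shows that
\[
\langle e^{-zT}\rangle=\prod_{i,j}\Big(1+\frac{z}{x_i^++x_j^-}\Big)^{-\theta},\qquad z\ge0 .
\]
Thus $T$ is stochastically dominated by $\gamma/(x_1^++x_1^-)$, where $\gamma$ has law $\Gamma[\theta pq]$. It follows that $R$ lies between $1$ and $\E(1+\gamma/q\tau)^\mu$, where $\mu=(\theta-1)q$.

If $\mu\le1$, Jensen's inequality shows that this mean lies between $1$ and $(1+\theta p/\tau)^\mu$. If $\mu>1$, use Minkowski's inequality together with
\[
(\E\gamma^\mu)^{1/\mu}=\Big(\frac{\Gamma(\theta pq+\mu)}{\Gamma(\theta pq)}\Big)^{1/\mu}\le\theta pq+\mu\le\theta qn .
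\]
In both cases \eqref{bounds} follows.
\end{proof}

\subsection{The hyperbolic HCIZ integral without a weight}

\begin{cor}\label{hciz}
For $\beta\in\{1,2,4\}$ and $B,X$ as in \eqref{weighted}, each with distinct entries,
\[
\int_He^{-\Tr BhXh^{-1}}dh=\frac{\cH(x;b)}{\kappa_p\kappa_q}
=\frac{J_p(x^+,-b^+)\,J_q(x^-,-b^-)}{[C(x)C(b)]^{\beta/2}}\,R(x;b),
\]
where $R$ obeys \eqref{bounds}.
\end{cor}

\begin{proof}
For a square Gaussian matrix, $S=GG^\dagger$ has a density proportional to $\det(S)^{\theta-1}e^{-\Tr S}$. Comparing \eqref{jac} with \eqref{dens} proves the formula up to a factor that depends only on $b$.

Add $t$ to every entry of $x^+$ and $x^-$, and let $t\to\infty$. Then $R\to1$ by \eqref{bounds}. Apart from a constant, $\Tr BhXh^{-1}$ increases by $2t\Tr(\alpha_+^2WW^\dagger+\alpha_-^2W^\dagger W)$. The integral thus concentrates at $W=0$, where $Y=1$, and its ratio to \eqref{weighted} tends to one. So the factor equals one.
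\end{proof}

Replacing $X$ by $nX$ gives $|\log R|\le|\theta-1|\min(p,q)\log(1+\theta/\tau)$, which is $O(n)$ when $\tau$ stays away from zero. The free energy of order $n^2$ over $O(p,q)$ or $Sp(p,q)$ therefore reduces to two compact free energies, of the kind studied in \cite{GZ}, and the explicit term $-\theta\log[C(nx)C(b)]$.

The exponent in \eqref{bounds} cannot be improved. By continuity we may let $x^\pm$ and $b^\pm$ be constant lists. Then $\Tr BhXh^{-1}=\Tr BX+\tau\Tr W^\dagger W$, so
\[
R=\E\det(1+W^\dagger W/\tau)^{\theta-1}
\]
for a standard Gaussian $p\times q$ matrix $W$. When $p>q$, this has exact order $\tau^{-(\theta-1)q}$ as $\tau\to0$. For $p=q=1$ it equals $\sqrt{\tau/\pi}\,e^{\tau/2}K_0(\tau/2)$ when $\beta=1$, and $1+2/\tau$ when $\beta=4$.

\section{Conclusion and outlook}

The splitting of the spectrum found in \cite{FIL} holds in all three symmetry classes and for every invariant factor, once the weight $Y^{1-\beta/2}$ is included. For Gaussian factors, the unweighted density is given by Theorem~\ref{T2} for all $\beta>0$ and all shapes.

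Three limitations remain. Unless $\beta$ is even, $R$ is an explicit integral and we have no closed form for it. The bounds \eqref{bounds} are proved only for $n\le N$. Finally, Theorem~\ref{T1} uses matrices, and so is restricted to $\beta=1,2,4$. The similar roles of $Y$ and $Y_1\cdots Y_m$ suggest a version for general $\beta$, which we have not proved.

\appendix
\section{Proof of the density formula}

We use the classical changes of variables between the zeros and the residues of a rational function, whose Jacobians are Cauchy determinants \cite[Ch.~4]{Fo10}.

\subsection{Proof of \eqref{dens}}

\paragraph{i) Reduction to $n\ge N$.}
Suppose $n\le N$. At step $k$ of \eqref{secular}, the pole at zero has a total weight $\gamma_0^{(k)}$ with law $\Gamma[\theta(N-k+1)]$. The non-zero eigenvalues depend on $N$ only through these weights. Step $k$ multiplies the product of their moduli by $|a_k|\gamma_0^{(k)}$, so $\prod_k\gamma_0^{(k)}=\prod_k|x_k/a_k|$. Comparing gamma densities, the law for $N$ is the law for $N=n$ multiplied by
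\[
\prod_{k=1}^n\frac{\Gamma(\theta(n-k+1))}{\Gamma(\theta(N-k+1))}\,\Big|\frac{x_k}{a_k}\Big|^{\theta(N-n)} .
\]
This is the dependence on $N$ stated in \eqref{dens}. From now on $n\ge N=m$.

\paragraph{ii) A regularised density.}
Put $\chi_a(y)=\prod_j(1-ia_jy)^{-\theta}$ for real $y$. Apply Lemma~\ref{Q} to each step of \eqref{secular}, using reflection for negative $a_k$ and continuity for repeated $u_i$. This gives the known transform (cf.\ \cite{AN})
\[
\E J_N(x,iy)=\prod_{k=1}^N\chi_a(y_k).
\]
For $\epsilon>0$ and any real list $a$, zeros allowed, define
\begin{equation}\label{D}
D_N^\epsilon(x;a)=\frac{\kappa_N^2}{(2\pi)^N}\int_{y_1<\dots<y_N}J_N(x,-iy)\prod_{k=1}^N\chi_a(y_k)e^{-\epsilon y_k^2/2}\,\Delta(y)^\beta\,dy .
\end{equation}
The heat kernel formula of \cite{BF,Ro} states that, with $J_N(u,iy)$ in place of $\prod_k\chi_a(y_k)$, the product $\Delta(x)^\beta D_N^\epsilon$ is the density at time $\epsilon$ of the ordered Dyson Brownian motion started from $u$. Hence $\Delta(x)^\beta D_N^\epsilon(x;a)\,dx$ converges weakly to $P(x)\,dx$ as $\epsilon\to0$.

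\paragraph{iii) A recursion in $N$.}
Write $x=(x_1,x')$, and expand $J_N$ in \eqref{D} by \eqref{branch} as an integral over $y'\in\In(y)$. For fixed $y'$, replace $y$ by $\sigma=\tr y-\tr y'\in\mathbb R$ and $w_1,\dots,w_{N-1}>0$, defined by
\[
\prod_k(z-y_k)=\prod_l(z-y'_l)\Big(z-\sigma-\sum_l\frac{w_l}{z-y'_l}\Big).
\]
Then $d\sigma\,dw=\Delta(y)\Delta(y')^{-1}dy$, and so
\[
\Delta(y)^\beta\lambda(y,y')\,dy=\Delta(y')^\beta\,d\sigma\prod_l\frac{w_l^{\theta-1}dw_l}{\Gamma(\theta)},\qquad
\sum_ky_k^2=\sum_l y_l'^2+\sigma^2+2\sum_lw_l .
\]
Setting $z=1/(ia_j)$ gives
\[
\prod_k(1-ia_jy_k)=\prod_l(1-ia_jy'_l)\Big(1-ia_j\sigma+\sum_l\frac{a_j^2w_l}{1-ia_jy'_l}\Big).
\]
The last factor has real part at least one. Its power $-\theta$ is therefore
\[
\E\exp\Big(i\gamma_ja_j\sigma-\sum_l\frac{\gamma_ja_j^2w_l}{1-ia_jy'_l}\Big),
\]
where we take $\gamma_1,\dots,\gamma_n$ independent with law $\Gamma[\theta]$.

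All the integrals converge absolutely. The integral over $\sigma$ gives $2\pi g_\epsilon(x_1-\sum_j\gamma_ja_j)$, where $g_\epsilon$ is the centred normal density of variance $\epsilon$. The integral over $w_l$ gives $\big(\epsilon+\sum_j\gamma_ja_j^2/(1-ia_jy_l')\big)^{-\theta}$. Define $\rho=\epsilon+\sum_j\gamma_ja_j^2$, and define an ordered list $a'$ of length $n$ by
\begin{equation}\label{aprime}
\rho\prod_j(1-a_j'z)=\prod_j(1-a_jz)\Big(\epsilon+\sum_j\frac{\gamma_ja_j^2}{1-a_jz}\Big).
\end{equation}
The $a_j'$ are the zeros of $\zeta\prod_j(\zeta-a_j)\big(\epsilon/\zeta+\sum_j\gamma_ja_j^2/(\zeta-a_j)\big)$. They are real because all the weights are non-negative. We arrive at
\[
D_N^\epsilon(x;a)=\frac{\kappa_N}{\kappa_{N-1}}\,\E\Big[g_\epsilon\Big(x_1-\sum_j\gamma_ja_j\Big)\,\rho^{-\theta(N-1)}\,D_{N-1}^\epsilon(x';a')\Big],\qquad D_0^\epsilon=1 .
\]

\paragraph{iv) Removing the regularisation.}
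Iterate the map $a\mapsto a'$ with fresh gamma variables. At step $k$, record $\rho_k=\rho$ and $\xi_k=\sum_j\gamma_ja_j+\sqrt\epsilon\,Z_k$, where $a$ is the current list and the $Z_k$ are independent standard normal variables. Let $F$ be continuous, with compact support in the set where $x_1>\dots>x_N$ and all $x_k\ne0$. The recursion gives
\begin{equation}\label{chain}
\int F(x)\,\Delta(x)^\beta D_N^\epsilon(x;a)\,dx=\kappa_N\,\E\Big[F(\xi)\,\Delta(\xi)^\beta\prod_{k=1}^N\rho_k^{-\theta(N-k)}\Big].
\end{equation}
At $\epsilon=0$, each step almost surely lowers the number of non-zero entries of the list by exactly one. As $n\ge N$, all $\rho_k$ are then positive, and the chain is almost surely continuous at $\epsilon=0$. The Cauchy--Schwarz inequality gives
\[
\xi_k^2\le\rho_k\Big(Z_k^2+\sum_j\gamma_j\Big).
\]
On the support of $F$ this bounds each $1/\rho_k$, uniformly in $\epsilon$, by a variable with finite moments of all orders. By dominated convergence, $\int FP\,dx$ equals the right-hand side of \eqref{chain} at $\epsilon=0$. So far we have not needed the $a_j$ to be distinct.

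\paragraph{v) Passing to patterns.}
Let $\epsilon=0$ and discard zero entries. Consider one step from a list $b=1/a$ of $l$ distinct entries to the list $b'=1/a'$ of $l-1$ entries. By \eqref{aprime},
\begin{equation}\label{pf}
\sum_j\frac{\gamma_ja_j}{z-b_j}=\xi\,\frac{\prod_i(z-b'_i)}{\prod_j(z-b_j)},\qquad \xi=\sum_j\gamma_ja_j .
\end{equation}
The left-hand side has a zero between any two consecutive poles of equal sign. The remaining zero lies to the left of all poles if $\xi>0$, and to their right if $\xi<0$. (If all poles have the same sign, there is no remaining zero.) Thus $b\to b'$ is a pattern step of the first kind when $\xi>0$, and of the second kind when $\xi<0$. Conversely, every such pair $(\xi,b')$ gives residues with the signs of the $a_j$. A positive $\xi$ uses up a positive entry and a negative $\xi$ uses up a negative one, which forces $r\le p$ and $s\le q$.

Taking residues in \eqref{pf}, expanding at infinity, and setting $z=0$ give, in turn,
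\[
\gamma_j=|\xi b_j|\,\frac{\prod_i|b_j-b'_i|}{\prod_{i\ne j}|b_j-b_i|},\qquad
\sum_j\gamma_j=\xi(\tr b-\tr b'),\qquad
\rho=|\xi|\,\frac{\prod_i|b_i'|}{\prod_j|b_j|}.
\]
The Jacobian is $d\gamma=|\xi|^{l-1}\prod_j|b_j|\,\Delta(b')\Delta(b)^{-1}d\xi\,db'$. So $(\xi,b')$ has the density
\[
\Gamma(\theta)^{-1}\,|\xi|^{\theta l-1}\prod_j|b_j|^\theta\;\lambda(b,b')\,e^{-\xi(\tr b-\tr b')} .
\]
Insert this into \eqref{chain}, with $l=n-k+1$ at step $k$. The total power of $|\xi_k|$ is $\theta(n-N+1)-1$. The products over the intermediate lists telescope to $\prod_j|b_j|^{\theta N}$. The constant is $\kappa_N\Gamma(\theta)^{-N}=1/\prod_{k=1}^N\Gamma(k\theta)$. What is left is \eqref{H}, and \eqref{dens} follows. \qed

\subsection{Proof of Theorem~\ref{T2}(b)}

The function $\cH$ does not depend on $N$ when $N\ge n$, so we may assume $n\ge N=m$. For integer $\theta$, Opdam's shift operators \cite{Op}, applied $\theta$ times to the symmetrised exponential, give
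\[
\prod_{i<j}(y_i-y_j)^{2\theta}\,J_N(x,y)=\sum_{w\in S_N}\mathcal Q(x,wy)\,e^{x\cdot wy}.
\]
Here $\mathcal Q$ is a polynomial in $y$ whose coefficients are rational in $x$ and regular for distinct $x_i$.

Let $\psi$ be the density of $\sum_j\gamma_ja_j$. Its Fourier transform is $\chi_a$, and it is smooth away from zero. Insert the last formula into \eqref{D} and let $\epsilon\to0$. This gives
\begin{equation}\label{deriv}
P(x)=(-1)^{\theta N(N-1)/2}\,\kappa_N^2\,\Delta(x)^\beta\Big[\mathcal Q(x,\partial_z)\prod_{k=1}^N\psi(z_k)\Big]_{z=x}.
\end{equation}
By the residue theorem,
\[
\psi(z)=\operatorname{sgn}(z)\sum_{j:\,b_jz>0}\psi_j(z),\qquad
\psi_j(z)=-\operatorname*{Res}_{\zeta=b_j}\;e^{-z\zeta}\prod_i(1-\zeta/b_i)^{-\theta}.
\]
Each $\psi_j$ is $e^{-zb_j}$ times a polynomial in $z$ with coefficients rational in $b$. Hence $P(x)$ is $(-1)^s$ times a sum over the maps $\iota$ with $x_kb_{\iota(k)}>0$ for all $k$. The term of $\iota$ is $\exp(-\sum_kx_kb_{\iota(k)})$ times a rational function of $(x,b)$, and this rational function is the same for all signatures.

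When all $x_k$ and $b_j$ are positive, every $\iota$ occurs and $\cH=\cJ$. This gives the stated expansion of $\cJ$, and identifies the rational functions in terms of the $\Psi_\iota$. For a general signature, removing the absolute values in \eqref{dens} contributes the sign $(-1)^{s(\theta(n-N+1)-1)+\theta qN}$. Multiplying by $(-1)^s$ gives the sign in part (b). \qed

\end{document}
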